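# Optimal memory for time-delay autosynchronization of spatio-temporal oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breathing and spiking current patterns in a resonant tunneling diode can be stabilized by delayed feedback with a geometrically decaying memory. We allow arbitrary weights for the delayed states and solve the resulting optimization problem for diagonal coupling. Every orbit without a real Floquet multiplier above one has a unique fastest memory kernel, which is given by a covering map. For a flip orbit with multiplier $-e^{\nu}$ we obtain three sharp limits. The best damping of the flip mode is a ratio of elliptic integrals and is attained by explicit weights. The best overall decay rate is asymptotic to $C\nu^{-2}$, with an identified constant, whereas geometric memory yields at most $O(\nu^{-3})$. Finally, $(2/\pi^2+o(1))\nu$ delays are necessary and sufficient for control.

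## I. Introduction

Chaos control exploits the unstable periodic orbits (UPOs) that a chaotic system already possesses [1]. Time-delay autosynchronization does so by comparing the present state with the state one period $\tau$ earlier [2]. Its extended version (ETDAS) includes all earlier periods, with weights proportional to powers of a memory parameter $R$ [3]. Both forces vanish on the target orbit.

Unkelbach, Amann, Just and Schöll [4] applied ETDAS to the double barrier resonant tunneling diode (DBRT) and compared several couplings numerically. Their analytical benchmark is diagonal control, which has an exact characteristic equation [5,6]. This equation shows that torsion is necessary [5], and that ETDAS can stabilize a flip orbit with multiplier $-e^\nu$ only if [7]

$$\nu<2\,\frac{1+R}{1-R}. \tag{1}$$

Later work optimized the two ETDAS parameters analytically [8] and the coupling matrix numerically [9]. Sieber [10] proved that ETDAS with impulsive, phase-dependent gains stabilizes generic orbits as $R\to1$. These works keep the geometric form of the memory. Optimal weights are known for maps with a whole interval of multipliers [11], where the characteristic equation is a polynomial. For flows, to our knowledge, neither the best memory nor the smallest number of delays has been determined.

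In this paper we determine both for diagonal control. The tools come from geometric function theory. We use the extremal property of the modular function due to Hurwitz and Nehari [12,13], and we adapt the construction of extremal covering maps of Bergweiler and Eremenko [14]. Such maps have been used before for the simultaneous stabilization of linear systems [15].

Section II introduces the model and the control force. Section III gives the optimal kernel for an arbitrary orbit. Section IV treats flip orbits and compares the schemes. The longer estimates are proved in the Appendix.

## II. The model

The electron density $a(x,t)$ in the quantum well and the voltage $u(t)$ obey [4]

$$\partial_t a=\partial_x\big(D(a)\partial_x a\big)+f(a,u)-F_a,\qquad 
\dot u=\frac{1}{\varepsilon}\big(U_0-u-r\langle j\rangle\big)-F_u, \tag{2}$$

with Neumann boundary conditions. Here $D>0$ is the diffusion coefficient, $f$ is the balance of the tunneling currents, and $\langle j\rangle$ is the mean current density. The parameters $U_0$, $r$, $\varepsilon$ describe the circuit.

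Let $X_0(t)$ be a $\tau$-periodic solution for $X=(a,u)$ without control. Since the equation for $a$ is parabolic, the linearized period map is compact. Its nonzero Floquet multipliers $\mu=e^{\lambda\tau}$ can therefore accumulate only at zero. The Goldstone mode $\dot X_0$ has $\mu=1$. We assume that this multiplier is algebraically simple and is not the only nonzero one. No other property of Eq. (2) will be used.

We consider diagonal control with arbitrary real weights,

$$(F_a,F_u)=\frac1\tau\sum_{n\ge1}w_n\,\big[X(t)-X(t-n\tau)\big]. \tag{3}$$

ETDAS with gain $K$ and $|R|<1$ is the case $w_n=K\tau(1-R)R^{n-1}$. We encode the kernel in

$$G(z)=\sum_{n\ge1}w_n(1-z^n),\qquad g(z)=z\,e^{-G(z)}. \tag{4}$$

Let $\mathbb D_\gamma$ be the disc $|z|<e^\gamma$, with $\gamma>0$. An analytic function $g$ on $\mathbb D_\gamma$ has the form (4) exactly when it is real on the real axis, satisfies $g(1)=1$, and has a simple zero at the origin and no other zero.

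A Floquet solution with exponent $\Lambda$ satisfies $\delta X(t-\tau)=z\,\delta X(t)$, where $z=e^{-\Lambda\tau}$. The force on it is $G(z)\delta X/\tau$. Hence $e^{G(z)t/\tau}\delta X$ solves the uncontrolled variational equation, and

$$\mu\,g(z)=1 \tag{5}$$

for one of the multipliers $\mu$. Conversely, every root of Eq. (5) gives a Floquet solution. Thus each $\mu$ generates a branch of exponents, as for ETDAS [4–6].

The Goldstone branch always contains $z=1$. Substituting $t\dot X_0+p(t)$, with $p$ periodic, shows that this mode has a generalized eigenvector exactly when $g'(1)=1+\sum nw_n$ vanishes.

We say that the kernel *stabilizes* the orbit if, for some $\gamma>0$, the function $G$ is analytic in $\mathbb D_\gamma$ and the simple root $z=1$ for $\mu=1$ is the only root of Eq. (5) there. The supremum $\Gamma$ of these $\gamma$ is the *decay rate per period*. For finitely many delays, $-\Gamma/\tau$ is the largest real part of a nontrivial Floquet exponent. Allowing poles of $G$ would gain nothing, because by Picard's theorem roots of Eq. (5) accumulate at every pole.

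## III. The optimal memory kernel

Let $E$ be the set of reciprocals $1/\mu$ of the nontrivial multipliers, and put

$$\Omega=\mathbb C\setminus\big(E\cup\{0,1\}\big).$$

The set $E$ is nonempty, closed, discrete and symmetric under conjugation. Control at rate $\gamma$ requires that $g$ omit $E$ in $\mathbb D_\gamma$ and take each of the values $0$ and $1$ only once.

**Result 1.** *A stabilizing kernel exists if and only if no multiplier is real and larger than one. In that case there is a largest decay rate $\Gamma_*<\infty$, attained by exactly one kernel. Its function $g_*$ is the covering map*

$$g_*:\ \mathbb D_{\Gamma_*}\setminus\{0,1\}\to\Omega \tag{6}$$

*associated with the loops around $0$ and $1$ that stay close to the segment $[0,1]$. Every rate below $\Gamma_*$ is reached with finitely many delays.*

Necessity is the torsion condition of Ref. [5]. Indeed, $g$ takes every value in $(0,1)$ on the interval $(0,1)$.

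Suppose now that $E$ does not meet $[0,1]$. Choose a thin symmetric convex neighborhood $V$ of $[0,1]$ that misses $E$, and put $V'=V\setminus\{0,1\}$. Let $\pi:Y\to\Omega$ be the covering associated with the image of $\pi_1(V',\tfrac12)$. The inclusion of $V'$ lifts to an embedding $\iota:V'\to Y$ whose image carries all of $\pi_1(Y)$.

A small punctured disc around $0$ or $1$ is mapped by $\iota$ onto a full component of its preimage under $\pi$. We may therefore fill these two punctures by gluing $V$ to $Y$. By van Kampen's theorem, the resulting Riemann surface is simply connected. On it, $\pi$ extends to an analytic function that omits $E$ and has exactly one simple zero and one simple 1-point.

This surface is not the sphere, since $\pi$ is analytic and nonconstant. Nor is it the plane: by Picard's theorem $\pi$ would be a polynomial, and could not omit $E$. So it is a disc, which we normalize as $\mathbb D_{\Gamma_*}$ with the two added points at $0$ and $1$. This defines $\Gamma_*$ and $g_*=\pi$.

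Complex conjugation preserves $\Omega$ and $V'$. It thus lifts to an anticonformal automorphism of the disc fixing $0$ and $1$, which must be $z\mapsto\bar z$. Hence $g_*$ is real and defines a kernel of rate at least $\Gamma_*$.

To prove optimality, let $g$ belong to any kernel of rate $\Gamma$, restricted to $\mathbb D_\gamma$ with finite $\gamma\le\Gamma$. It maps $\mathbb D_\gamma\setminus\{0,1\}$ into $\Omega$. Being real, it maps $(0,1)$ onto $(0,1)$.

Take a base point $x_0\in(0,1)$ with $g(x_0)=\frac12$. The fundamental group of $\mathbb D_\gamma\setminus\{0,1\}$ is generated by loops close to $[0,1]$, and their images lie in $V'$. By the lifting criterion, $g=g_*\circ\omega$, with $\omega=\iota\circ g$ near the segment. Thus $\omega$ extends to an analytic map $\mathbb D_\gamma\to\mathbb D_{\Gamma_*}$ fixing $0$ and $1$. The Schwarz lemma gives $\gamma\le\Gamma_*$, with equality only for $\omega(z)=z$.

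Finally, truncating the sum (4) preserves $g(1)=1$ and approximates $g_*$ uniformly on each smaller closed disc. There the values of $g_*$ keep a positive distance from $E$, and Rouché's theorem preserves the single 1-point. This completes the proof.

The value of $\Gamma_*$ can be read off from the Poincaré density $\rho_\Omega$ of curvature $-1$. Define the regularized length of the segment,

$$\ell(\Omega)=\lim_{\alpha\to0}\Big[\int_\alpha^{1-\alpha}\rho_\Omega(x)\,dx-2\ln\ln\frac1\alpha\Big]. \tag{7}$$

The limit exists by Eq. (A1) below. It is unaffected by conformal changes of coordinates at the end points. Since coverings are local isometries, $\ell(\Omega)=\ell(\mathbb D_{\Gamma_*}\setminus\{0,1\})$.

Rescale this disc to the unit disc, with punctures at $0$ and $b=e^{-\Gamma_*}$. The automorphism exchanging the punctures fixes the point $m\in(0,b)$ with $\ln(1/m)=\operatorname{arcosh}e^{\Gamma_*}$. The two sides of $m$ therefore contribute equally to $\ell$. On $(0,m)$, comparison with punctured discs of radii $1$ and $b$ gives

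$$\frac1{x\ln(1/x)}\le\rho(x)\le\frac1{x\ln(b/x)}.$$

Integration yields

$$\operatorname{arcosh}e^{\Gamma_*}-\Gamma_*\ \le\ e^{-\ell(\Omega)/2}\ \le\ \operatorname{arcosh}e^{\Gamma_*}. \tag{8}$$

The left side increases with $\Gamma_*$, and both sides behave as $\sqrt{2\Gamma_*}$ near zero. In particular, $\Gamma_*\sim\frac12e^{-\ell(\Omega)}$ as $\ell(\Omega)\to\infty$.

## IV. Time-delayed feedback control of flip orbits

We now consider the type of UPO studied in Ref. [4], which arises in period doubling. One multiplier is $-e^{\nu}$ with $\nu>0$, and all others lie in the closed unit disc. The flip branch of Eq. (5) reads $e^\nu g(z)=-1$.

We need the modular function, written with Jacobi's theta constants of nome $q$:

$$M(q)=\frac{\vartheta_2^4}{\vartheta_4^4}=16q\prod_{n\ge1}\Big(\frac{1+q^{2n}}{1-q^{2n-1}}\Big)^8=16q\,\exp\sum_{n\ge1}c_nq^n. \tag{9}$$

Expanding the logarithm gives $c_n=8\sigma_n/n$ for odd $n$ and $c_n=24\sigma_n/n$ for even $n$. Here $\sigma_n$ is the sum of the odd divisors of $n$. For $\operatorname{Re}s>0$ put

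$$S(s)=\sum_{n\ge1}c_ne^{-ns},\qquad W(s)=\ln M(e^{-s})=\ln16-s+S(s).$$

Jacobi's imaginary transformation [16] states that

$$W(\pi^2/s)=-W(s). \tag{10}$$

On the positive axis $W$ decreases and vanishes at $\pi$. Equation (10) also gives $S(x)\le C/x$ for $x>0$.

The map $s\mapsto M(e^{-s})$ is a universal covering of $\mathbb C\setminus\{0,-1\}$. We use the following theorem [12,13]:

*If $T$ is analytic in the unit disc, omits $-1$, and vanishes at the origin and nowhere else, then $T=M\circ\omega$ with $\omega$ analytic and $|\omega(z)|\le|z|$.*

We first ask how strongly the flip mode itself can be damped. The rate of this branch is defined like $\Gamma$, using only $\mu=-e^\nu$.

**Result 2.** *The largest decay rate of the flip branch is*

$$\gamma_f=\pi\,\frac{\mathbf K(\sqrt{1-k^2})}{\mathbf K(k)},\qquad k^2=\frac1{1+e^{-\nu}}, \tag{11}$$

*where $\mathbf K$ is the complete elliptic integral of the first kind. It is attained only by*

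$$w_n=c_nq^n,\qquad q=e^{-\gamma_f}, \tag{12}$$

*that is, by $w_1=8q$, $w_2=12q^2$, $w_3=\frac{32}3q^3$, $w_4=6q^4,\dots$ This kernel stabilizes the orbit for every $\nu>0$.*

Since $M=k^2/(1-k^2)$ in terms of the elliptic modulus, Eq. (11) says that $M(q)=e^\nu$.

Suppose that the flip branch has no root in $\mathbb D_\gamma$. Apply the theorem to $T(\zeta)=e^\nu g(e^\gamma\zeta)$. The Taylor coefficients of $M$ are positive, so

$$e^\nu=T(e^{-\gamma})=M\big(\omega(e^{-\gamma})\big)\le M(e^{-\gamma}).$$

Hence $\gamma\le\gamma_f$. Equality forces $\omega(e^{-\gamma})=e^{-\gamma}$, and so $\omega$ is the identity. Then $g(z)=M(qz)/M(q)$, which is the kernel (12). Conversely, this kernel attains $\gamma_f$ because $M$ omits $-1$.

All the weights (12) are positive. Consequently $|g(z)|<1$ for $|z|\le1$, $z\neq1$, and $g'(1)>0$. No other branch has a nontrivial root in the closed unit disc, which proves the last assertion.

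Equations (9) and (10) give $\gamma_f\to\pi$ for $\nu\to0$, and

$$\gamma_f=\frac{\pi^2}{\nu+\ln16+O(e^{-\nu})}\qquad(\nu\to\infty). \tag{13}$$

The weights (12) are not geometric, so ETDAS damps the flip branch more slowly for every $\nu$. For $\nu>2$, its pole at $z=1/R$ and Eq. (1) bound its rate by $\ln[(\nu+2)/(\nu-2)]\sim4/\nu$. Asymptotically we gain at least a factor $\pi^2/4$.

Result 2 also gives the optimal kernel for Floquet mode control [17], where the force is projected onto the unstable mode. In that scheme the flip branch obeys Eq. (5) and all other multipliers are unchanged.

Under diagonal control, however, the force also acts on the Goldstone mode. For strongly unstable orbits this imposes a stricter limit. Let $\Omega_0$ be the domain $\Omega$ with the point $-e^{-\nu}$ filled in.

**Result 3.** *Keep the other multipliers fixed and let $\nu\to\infty$. Then*

$$\Gamma_*=\frac{\pi^4e^{-\ell(\Omega_0)}}{8\,\nu^2}\,\big(1+o(1)\big). \tag{14}$$

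*The coefficient of $\nu^{-2}$ is at most $\pi^6/8$, and it tends to this value as the stable multipliers tend to zero. In contrast, every choice of the ETDAS parameters has*

$$\Gamma\le\frac{16\pi^2+o(1)}{\nu^3}. \tag{15}$$

The proof is given in Appendix A. The optimal memory thus shortens the relaxation time by a factor that grows at least linearly with $\nu$.

We finally consider a memory of finite length. With a single delay, Eq. (1) restricts control to $\nu<2$. Let $N_{\min}$ be the smallest $N$ for which some kernel with $w_n=0$ for all $n>N$ stabilizes the orbit.

**Result 4.** *As $\nu\to\infty$, uniformly in the other multipliers,*

$$N_{\min}=\Big(\frac2{\pi^2}+o(1)\Big)\nu. \tag{16}$$

Each additional delay therefore multiplies the largest controllable multiplier by about $e^{\pi^2/2}$, on average. Appendix B proves the lower bound and constructs kernels that attain it. Table I summarizes the comparison.

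| Quantity, $\nu\to\infty$ | ETDAS | Optimal weights |
|---|---|---|
| Rate of the flip branch | at most $(4+o(1))/\nu$ | $\sim\pi^2/\nu$ |
| Rate of the full spectrum | at most $(16\pi^2+o(1))/\nu^3$ | $\sim\pi^4e^{-\ell(\Omega_0)}/(8\nu^2)$ |
| Number of delayed terms | infinite | $\sim2\nu/\pi^2$ |

*Table I. Performance of diagonal control. Each row is optimized separately.*

## V. Conclusions

We have replaced the geometric memory of ETDAS by an arbitrary kernel and found the best one for diagonal control. The solution holds for any number of unstable modes, and it applies to breathing and spiking orbits of the DBRT alike. For flip orbits it yields an explicit noninvasive force that requires only the period and the unstable multiplier. It also yields sharp limits on the decay rate and on the number of delays.

These are statements about linear stability, with matched delay and no latency. They do not cover the global, pure voltage or activator-only couplings of Ref. [4], for which Eq. (5) fails, nor do they bound schemes with phase-dependent matrix gains. The optimal memory for pure voltage control is not determined here.

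## Appendix

Symbols introduced below are local, and $C$ denotes positive constants independent of $\nu$ and $N$.

### A. The rate of the full spectrum

**Hyperbolic estimates.** Recall that the Poincaré density decreases when the domain grows. Suppose a domain omits $p$ and $p'$ and contains a punctured disc around $p$. Comparing it with this disc and with $\mathbb C\setminus\{p,p'\}$ gives

$$\rho(\zeta)=\frac1{d\,[\ln(1/d)+O(1)]},\qquad d=|\zeta-p|\to0. \tag{A1}$$

The error term depends only on the radius of the disc and on $|p-p'|$. Thus $\rho-1/[d\ln(1/d)]$ has an integrable bound at the puncture.

We also use Hejhal's theorem [18]: if hyperbolic domains converge to a hyperbolic domain in the sense of Carathéodory, their densities converge locally uniformly. By Eq. (A1), regularized lengths then converge as well, provided the punctures at the end points stay uniformly isolated.

The covering $M(e^{-s})$ carries the metric $|ds|/\operatorname{Re}s$. Equation (10) therefore gives

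$$\int_\alpha^\beta\rho_{\mathbb C\setminus\{0,-1\}}\,dx=\ln\ln\frac1\alpha+\ln\ln\beta-2\ln\pi+o(1) \tag{A2}$$

for $\alpha\to0$ and $\beta\to\infty$. A Möbius transformation shows that $\ell(\mathbb C\setminus\{0,1\})=-2\ln\pi$. Monotonicity and convergence of $\ell$ now prove the assertions about the coefficient in Eq. (14).

**Proof of Eq. (14).** Put $\delta=e^{-\nu}$ and fix $y_0>1$. We split $(0,1)$ at $\delta e^{y_0}$ and $e^{-y_0}$, and assign one subtraction in Eq. (7) to each end.

As $\nu\to\infty$, the domain $\Omega$ converges to $\Omega_0$. By Eq. (A1), the piece ending at $1$ contributes in the limit

$$\ell(\Omega_0)+\ln y_0+o_{y_0}(1),$$

where $o_{y_0}(1)$ vanishes as $y_0\to\infty$. Likewise, $\Omega/\delta$ converges to $\mathbb C\setminus\{0,-1\}$. By Eq. (A2), the piece starting at $0$ contributes

$$\ln y_0-2\ln\pi+o_{y_0}(1).$$

For the middle piece write $\zeta=e^{-y+i\theta}$ and $v=\ln(|\zeta|\rho_\Omega)$. Then $\Delta v=e^{2v}$ in the variables $(y,\theta)$. For each $A\ge0$ the same equation is solved by

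$$e^{v_A(y)}=\frac{\pi}{(\nu+2A)\,\sin\dfrac{\pi(y+A)}{\nu+2A}}.$$

Since $\Omega$ contains the annulus $\delta<|\zeta|<1$, we have $v\le v_0$.

On the circles $y=1$ and $y=\nu-1$, comparison with $\mathbb C\setminus\{0,1\}$ and $\mathbb C\setminus\{0,-\delta\}$ gives $v\ge-C$. On the same circles, $e^{v_A}\le\pi/(2+2A)$. Hence $v_A\le v$ there for some $A$ independent of $\nu$. This inequality persists between the circles, because a positive interior maximum of $v_A-v$ would have a positive Laplacian.

Integrating $e^{v_A}\le e^v\le e^{v_0}$ over $y_0<y<\nu-y_0$ shows that the middle piece lies between

$$2\ln\frac{2\nu}{\pi(y_0+A)}+o(1)\quad\text{and}\quad2\ln\frac{2\nu}{\pi y_0}+o(1).$$

Add the three pieces, let $\nu\to\infty$, and then let $y_0\to\infty$. We obtain

$$\ell(\Omega)=\ell(\Omega_0)+2\ln\frac{2\nu}{\pi^2}+o(1).$$

Equation (8) now gives Eq. (14).

**Proof of Eq. (15).** For ETDAS, $G=\kappa(1-z)/(1-Rz)$ with $\kappa=K\tau$. We first recall why stability implies Eq. (1).

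Stability requires $2\kappa/(1+R)>\nu$, since otherwise the flip branch has a root in $[-1,0)$. On $z=e^{i\theta}$, the quantity $\operatorname{Re}G$ increases from $0$ to $2\kappa/(1+R)$ for $0\le\theta\le\pi$. So $|e^\nu g|>1$ exactly on an arc $|\theta|<\theta_0$. At its end the continuous argument of $g$ is

$$\theta_0+\nu\,\frac{1-R}{1+R}\cot\frac{\theta_0}2.$$

The curve $e^\nu g$ can cross $(-\infty,-1)$ only on this arc. Its winding number about $-1$ therefore vanishes only if this argument is below $\pi$. Since $(\pi-\theta_0)\tan(\theta_0/2)<2$, Eq. (1) follows.

Thus $1-R<4/(\nu+2)$ and $\kappa\ge\nu(1-o(1))$. The Goldstone branch contains $z=e^{-s}$ whenever $s+G(e^{-s})=2\pi i$. With $\beta=(2\pi i-s)/\kappa$, this equation is satisfied if

$$s=\ln\frac{1-R\beta}{1-\beta}=(1-R)\Big[\beta+\frac{1+R}2\beta^2+O(|\beta|^3)\Big].$$

By Rouché's theorem there is a solution in $|s|<1$, and it obeys $s=O((1-R)/\kappa)$. Taking real parts gives

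$$\operatorname{Re}s=-\big(4\pi^2+o(1)\big)\frac{1-R}{\kappa^2}.$$

Since $\Gamma\le-\operatorname{Re}s$, Eq. (15) follows.

### B. The number of delays

**Necessity.** Let a kernel with $N$ delays be stabilizing. Then $e^\nu g=M\circ\omega$ in the unit disc. The function $\omega(z)/z$ is real, positive at the origin, free of zeros, and bounded by one. Hence $\omega(e^{-s})=e^{-\psi(s)}$, where $\psi$ is real and $\operatorname{Re}\psi(s)\ge\operatorname{Re}s>0$.

Put $\varphi=\pi^2/\psi$. This function has positive real part, and $0<\varphi(x)\le\pi^2/x$ for $x>0$. By Eq. (10), the entire function $h(s)=\nu-s-G(e^{-s})$ satisfies

$$h=-W(\varphi)=\varphi-\ln16-S(\varphi)\qquad(\operatorname{Re}s>0). \tag{B1}$$

Fix $x>0$ and set $p=\varphi(x)$. The Schwarz–Pick inequality in the half-plane reads

$$\frac{|\varphi(s)|^2+p^2}{p\operatorname{Re}\varphi(s)}\le Q:=\frac{|s|^2+x^2}{x\operatorname{Re}s}.$$

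It gives $|\varphi|\le pQ$ and $\operatorname{Re}\varphi\ge p/Q$. With Eq. (B1),

$$|h(s)|\le C(p+1/p)\,Q. \tag{B2}$$

On the line $\operatorname{Re}s=x$ we have $Q\le2|s/x-2|^2$. The function $e^{N(s-x)}h(s)/(s/x-2)^2$ is analytic to the left of this line. It vanishes at infinity there, because $G$ has degree at most $N$. The maximum principle yields

$$|h(s)|\le C(p+1/p)\,|s/x-2|^2\,e^{N(x-\operatorname{Re}s)}\qquad(\operatorname{Re}s\le x). \tag{B3}$$

At $s=0$ this gives $\nu\le C[\varphi(x)+1/\varphi(x)]$ for all $x\le1/N$. For large $\nu$, therefore, $\varphi\ne\pi$ on $(0,1/N]$. Near $x=0$ we have $h>0$, so $\varphi>\pi$. We conclude that

$$\pi<\varphi(1/N)\le\pi^2N,\qquad \nu\le CN.$$

Now take any sequence of stabilizing kernels with $\nu\to\infty$, so that $N\to\infty$. Use Eqs. (B2) and (B3) with $x=1/N$. They show that every subsequence of $h(s/N)/N$ has a further subsequence converging locally uniformly to a real entire function $\Phi$, with

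$$|\Phi(s)|\le C(1+|s|^2)e^{|\operatorname{Re}s|},\qquad \Phi(0)=\lim\nu/N.$$

On compact subsets of $\operatorname{Re}s>0$, the real part of $\varphi(s/N)$ stays away from zero. Equation (B1) then gives $\Phi(s)=\lim\varphi(s/N)/N$. Thus $\operatorname{Re}\Phi\ge0$ in the closed right half-plane, and $x\Phi(x)\le\pi^2$ for $x>0$.

The function $b(y)=\frac12[\Phi(iy)+\Phi(-iy)]$ is entire, of exponential type at most one, and nonnegative for real $y$. The Poisson representation of nonnegative harmonic functions gives

$$\frac1\pi\int\frac{x^2\,b(y)}{x^2+y^2}\,dy\le x\Phi(x)\le\pi^2.$$

Letting $x\to\infty$ shows that $\int b\le\pi^3$.

A nonnegative integrable function of exponential type at most one equals $|b_1|^2$ on the real axis, with $b_1$ of type at most $\frac12$ [19]. By the Paley–Wiener theorem, the Fourier transform of $b_1$ is supported in $[-\frac12,\frac12]$. The Cauchy–Schwarz inequality then gives

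$$\Phi(0)=b(0)\le\frac1{2\pi}\int b\le\frac{\pi^2}2.$$

Hence $\limsup\nu/N\le\pi^2/2$.

**Sufficiency.** Fix $0<\eta\le\frac12$, put $c=\pi^2/(1+\eta)$, and define

$$\omega(z)=z\exp\Big[-\frac{\eta^2(1-z)}{1-(1-\eta)z}\Big],\qquad H(z)=\ln\frac{M(\omega(z))}{z}.$$

Let $\mathbb D'$ be the closed unit disc without the point $1$. There $|\omega|<1$, so $H$ is continuous and $ze^{H}\ne-1$.

Near $z=1$,

$$-\ln\omega=(1+\eta)(1-z)-(\tfrac12-\eta)(1-z)^2+\dots$$

It follows that

$$\varphi:=-\frac{\pi^2}{\ln\omega}=\frac c2\,\frac{1+z}{1-z}+\chi(z),\qquad 
\chi(1)=\frac{\pi^2(2-\eta)}{2(1+\eta)^2}\ge\frac{\pi^2}3>\pi,$$

with $\chi$ analytic at $1$. So $\operatorname{Re}\varphi\ge\operatorname{Re}\chi\ge\chi_0>\pi$ in $\mathbb D'$ near $1$.

Write $H=\frac c2\frac{1+z}{1-z}+B$. By Eq. (10), $B=\chi-\ln16-S(\varphi)-\ln z$ near $1$. Hence $B$ is bounded on $\mathbb D'$, and near $1$

$$\operatorname{Re}B\ge-W(\chi_0)=:2\beta>0.$$

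Let $H_N$ be the Fejér mean of $H$, obtained by multiplying its $n$th Taylor coefficient by $\max\{0,1-n/(N+1)\}$. Then $H_N=\frac c2P_N+B_N$, where

$$P_N(z)=\frac{1+z}{1-z}-\frac{2z(1-z^{N+1})}{(N+1)(1-z)^2}.$$

On the unit circle, $\operatorname{Re}P_N$ is the Fejér kernel $\mathcal F_N\ge0$, with $\mathcal F_N(0)=N+1$. The polynomial $B_N$ is the average of rotations of $B$ against this kernel. In particular,

$$H_N(1)=\tfrac c2(N+1)+O(1), \tag{B4}$$

where constants may now depend on $\eta$.

Choose a small fixed neighborhood $U$ of $1$ in the closed disc, on which $|\ln|z||<\beta$. For large $N$, the following three properties hold.

1. In $U$, $\operatorname{Re}H_N\ge\beta$. This follows because $\operatorname{Re}P_N\ge0$ and the Fejér kernel concentrates at zero.
2. Outside $U$, $H_N\to H$ uniformly, since $B$ is bounded and continuous on $\mathbb D'$.
3. On $\mathbb D'$, $\operatorname{Re}[H_N(1)-H_N(z)]>0$.

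To verify the third property, note that for $|\theta|\le\pi$ and $N\ge2$,

$$\mathcal F_N(0)-\mathcal F_N(\theta)\ge C^{-1}N\min(1,N^2\theta^2).$$

For $|\theta|\le\pi/N$, apply $1-\cos t\ge2t^2/\pi^2$ to each term of the cosine series. For larger $|\theta|$, use

$$\mathcal F_N(\theta)\le\frac1{(N+1)\sin^2(\theta/2)}\le\frac{N+1}2.$$

On the other hand, $\operatorname{Re}B_N(e^{i\theta})$ is a uniformly bounded even trigonometric polynomial of degree at most $N$. By Bernstein's inequality it differs from its value at $\theta=0$ by at most $C\min(1,N^2\theta^2)$. The first contribution dominates for large $N$. This proves the property on the circle, and the maximum principle extends it to the interior.

All three properties survive convex combination. Given a large $\nu$, Eq. (B4) lets us choose a convex combination $\tilde H$ of $H_{N-1}$ and $H_N$ with

$$\tilde H(1)=\nu,\qquad N=2\nu/c+O(1).$$

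Set $G=\nu-\tilde H$, so that $e^\nu g=ze^{\tilde H}$.

By the first property, $|e^\nu g|>1$ in $U$. By the second, $e^\nu g\ne-1$ in the rest of the closed disc. So the flip branch is stable.

The third property gives $|g|<1$ on $\mathbb D'$ and $g'(1)\ge1$. So every other branch is stable too, and the trivial root is simple.

We have used $2(1+\eta)\nu/\pi^2+O(1)$ delays. Since $\eta$ is arbitrarily small, Eq. (16) follows.
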